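# Diffusion-limited reactions on a two-dimensional lattice with arbitrary site disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenched disorder in binding energies widens the range of temperatures over which a surface catalyzes pair reactions. The existing theory of this effect rests on rate equations and simulations. We treat the stochastic lattice model directly, with nearest-neighbor hopping and an arbitrary energy landscape. We derive the efficiency on the intermediate-temperature plateau, with an explicit error bound, for every arrangement of deep sites. The known rate equation value turns out to be an upper bound, which random landscapes do not attain. We then show that, apart from a controlled rejection term, the residence time of a single atom determines the efficiency within a factor of two at every temperature and system size. Finally, for independent site energies with any distribution, we obtain the limiting efficiency curve at small flux. For bounded distributions this includes the exact shape of the high-temperature edge, where disorder enters only through the mean inverse desorption rate.

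## I. Introduction

Many catalytic processes consist of adsorption, diffusion, and reaction upon encounter. A prominent case is the formation of molecular hydrogen on interstellar dust [1]. Its *efficiency*, the fraction of incoming atoms that leave in molecules, is high only if atoms are mobile and also stay long enough to find a partner. On a homogeneous surface this leaves a narrow temperature window. That case has been analyzed with master equations [2] and with the theory of two-particle encounters [3,4].

Real surfaces offer a range of binding energies, and kinetic Monte Carlo (KMC) simulations show that this broadens the window [5]. Wolff, Lohmar, Krug, Frank and Biham [6] studied mixtures of shallow and deep sites. They found that a plateau bridges the windows of the two pure systems. From rate equations they obtained its height,

$$\eta_{\rm RE}=\frac{2q}{1+q},\tag{1}$$

where $q$ is the fraction of shallow sites. A sequel [7] mapped continuous distributions onto the binary model by a heuristic argument, and noted the absence of exact results beyond mean field. Later work has refined rate equations for several site types or distributed energies [8–10], and has fitted corrections for back diffusion to simulations [11]. Rigorous results exist for annihilating and coalescing walks on homogeneous lattices [12–15]. We know of none for the efficiency of the disordered steady state.

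Here we obtain three such results, without any closure approximation.

1. Equation (9) gives the plateau efficiency for every landscape, with an explicit error. It replaces Eq. (1).
2. Equations (14)–(16) bound the efficiency by single-particle quantities for all landscapes, temperatures and lattice sizes.
3. Equations (25) and (26) give the small-flux efficiency curve for an arbitrary distribution of independent energies. They prove that the gap is bridged, and they establish the reduction to two site types in this limit.

We fix the notation in Sec. II and describe the physical picture in Sec. III. The three results are derived in Secs. IV, V and VI, respectively. Section VII summarizes them and states their limits.

## II. Model and Definitions

We use the model of Refs. [6,7]. The surface is a periodic square lattice of $S=L^2$ sites, $L\ge3$, with occupation numbers $n_x\in\{0,1\}$. Atoms impinge at rate $f$ per site and are rejected by occupied sites. An atom at $x$ hops to a uniformly chosen neighbor at rate $a_x$ and desorbs at rate $W_x$, where

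$$a_x=\nu e^{-E_x/T},\qquad W_x=\epsilon a_x,\qquad \epsilon=e^{-\Delta/T}.\tag{2}$$

The barriers $E_x$ are arbitrary, and $\Delta>0$ is the same for all sites. A hop onto an occupied site removes both atoms. In the *binary* case $E_x$ takes two values $E_1<E_2$.

Angular brackets denote steady-state averages and an overbar denotes an average over sites. We write $\mathbb E$ and $\mathbb P$ for averages over free walks or over disorder. Every atom reacts, desorbs or is rejected, so the efficiency $\eta$ obeys

$$1-\eta=\overline{(1+W/f)\langle n\rangle}.\tag{3}$$

Let $P$ be the operator that averages over the four neighbors of a site, and define

$$H=\frac{1+\epsilon-P}{\epsilon},\qquad K=H^{-1}.\tag{4}$$

The operator $H$ is symmetric, leaves constants unchanged, and satisfies $H\ge1$ as a quadratic form. The kernel $K(x-y)$ is the probability that a lone atom starting at $y$ desorbs at $x$. The probability that it visits $x$ is $K(x-y)/K(0)$. Hence it visits $\mathcal N=1/K(0)$ distinct sites on average, whatever the landscape. We put $G_0=K(0)/\epsilon$. On the infinite lattice [16],

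$$G_0\simeq\pi^{-1}\ln(8/\epsilon)\qquad(\epsilon\to0).\tag{5}$$

Let $t$ be the residence time of a lone atom placed on a uniformly chosen site. We need three numbers derived from it:

$$X=2f\mathcal N\,\mathbb Et,\qquad \Pi=1-\mathbb E\,e^{-2f\mathcal Nt},\qquad \kappa^2=\frac{\mathbb Et^2}{2(\mathbb Et)^2}-1.\tag{6}$$

As functions of the starting site, the first two moments of $t$ solve $Ht^{(1)}=1/W$ and $Ht^{(2)}=2t^{(1)}/W$. With the weights $w_x=W_x^{-1}/\overline{W^{-1}}$, this gives

$$X=\frac{2f\,\overline{W^{-1}}}{\epsilon G_0},\qquad \kappa^2=\overline{(w-1)K(w-1)}.\tag{7}$$

Finally, $\Lambda=\ln(\nu/f)$, and $\Psi(X)$ is the root in $[0,1]$ of $\Psi=X(1-\Psi)^2$.

## III. Qualitative Discussion

This section is only a guide. None of the derivations depends on it.

### A. Homogeneous systems

Atoms become mobile when $a\approx f$, at $T^{\rm low}=E/\Lambda$. Reaction ceases when $fa\approx W^2$, at $T^{\rm up}=(E+2\Delta)/\Lambda$ [2]. The second condition has a simple meaning. An atom explores $\mathcal N$ sites, and about $f\mathcal Nt$ possible partners land on them during its stay. The upper edge therefore lies at $X\approx1$.

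### B. Disordered systems

A site with $a_x\ll f$ is frozen. It is emptied only when a mobile atom hops onto it, and while occupied it rejects the direct flux. Its contribution depends on how many mobile atoms it collects. This number varies from site to site, and the variation is what Eq. (1) omits.

At higher temperatures no site is frozen. Disorder then acts through the residence time, because it changes how long an atom waits but not where it goes. If the deepest sites are common within the explored area, $t$ is nearly exponential, $\kappa$ is small, and $X$ alone should matter. Otherwise the distribution of $t$ is needed, and it enters through $\Pi$.

## IV. Plateau Efficiency

### A. Results

Choose any set $D$ of sites and call them deep. Define $\tau_x$ and the *capture numbers* $m_j$ by

$$(1+\epsilon)\tau=1+P\tau\ \text{ outside }D,\qquad \tau=0\ \text{ on }D,\qquad m_j=(P\tau)_j\ \ (j\in D).\tag{8}$$

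Thus $\tau_x$ is the mean number of hops from $x$ before desorption or entry into $D$, and $\tau_x\le1/\epsilon$. For every landscape, every $D$ and all parameter values,

$$\boxed{\begin{gathered}\eta_D=\frac1S\sum_{j\in D}\frac{2m_j(1+m_j)}{1+2m_j},\\ |\eta-\eta_D|\le\frac{2(1+\epsilon)}{S}\Big[\sum_{x\notin D}\frac{f\tau_x^2}{a_x}+\sum_{j\in D}\frac{a_j}{f}\Big].\end{gathered}}\tag{9}$$

In the binary case, with $D$ the type-2 sites, the error is at most

$$2(1+\epsilon)\max\{fa_1/W_1^2,\ a_2/f\}.\tag{10}$$

Both entries are exponentially small inside the gap $T_1^{\rm up}<T<T_2^{\rm low}$. Take the parameters of Ref. [6]: $f=7.3\times10^{-9}\,{\rm s}^{-1}$, $\nu=10^{12}\,{\rm s}^{-1}$, $\Delta=147$ K, $E_1=511$ K and $E_2=1261$ K. At $T=22$ K, expression (10) is below $1.2\times10^{-4}$, for any arrangement and any $S$.

### B. Derivation

Waiting times are exponential, so we may let an impinging atom *expel* the resident and take its place. This does not change the occupation dynamics. A *loss* is an expulsion or a desorption, and the loss rate is $fS(1-\eta)$.

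Give each atom that lands outside $D$ an independent free trajectory, which ends on desorption or on entry into $D$. We call this its *flight*. The atom follows the flight unless it is expelled or reacts outside $D$, in which case the flight is *interrupted*.

Consider first all flights, ignoring interruptions. They form a Poisson process. The numbers of flights at different sites $x\notin D$ are therefore independent Poisson variables. Their means are $f\tau_x/a_x$, since the balance equation for the means is Eq. (8). Flights end at $j\in D$ in a Poisson stream of rate $fm_j$, independent of direct impingement on $j$. Summing Eq. (8) gives

$$\sum_{j\in D}m_j=S-|D|-\epsilon\sum_x\tau_x.\tag{11}$$

Now define an ideal process in which no flight is interrupted and no atom departs from a deep site. An impingement leaves $j$ occupied, and each arriving flight flips its occupation. The next impingement thus causes a loss exactly when an even number of flights has arrived in between. This has probability

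$$\sum_{k\ {\rm even}}\frac{m_j^k}{(1+m_j)^{k+1}}=\frac{1+m_j}{1+2m_j}.$$

Flights desorb at total rate $f(S-|D|-\sum_jm_j)$. Adding the two kinds of loss, we find that the ideal loss rate is $fS(1-\eta_D)$.

The parity rule also holds in the real process, provided that departures from $j$, by hopping or desorption, are counted as flips. Inserting or deleting one flip changes the parity in only one interval between impingements. It therefore changes the number of losses by at most one. All differences between the two processes come from two kinds of event.

*Encounters of two flights.* An interruption deletes one desorption or one flip, and so changes the loss count by at most one. An encounter produces at most two interruptions (a reaction), or one interruption and one extra loss (an expulsion). Its effect is at most two. Flights start at or hop to $x\notin D$ at rate $f+f(P\tau)_x=f(1+\epsilon)\tau_x$. By independence of the Poisson numbers, the total rate of encounters is at most $(1+\epsilon)\sum_{x\notin D}f^2\tau_x^2/a_x$.

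*Departures from $D$.* A departure inserts one flip. The departing atom is then lost, or enters $D$ and inserts another flip, or reacts outside $D$ and interrupts at most one flight. The effect is again at most two. Departures occur at a total rate of at most $(1+\epsilon)\sum_{j\in D}a_j$.

Adding these contributions over a long time and dividing by $fS$ proves Eq. (9).

### C. Comparison with rate equations

Put $p=|D|/S$ and $q=1-p$. The summand of $\eta_D$ equals $m_j+m_j/(1+2m_j)$, which is increasing and strictly concave in $m_j$. By Eq. (11) the mean capture number is at most $q/p$. Jensen's inequality gives

$$\eta_D\le\frac{2q}{1+q}=\eta_{\rm RE}.\tag{12}$$

For $0<p<1$, equality requires $\epsilon\to0$ and equal capture numbers. A regular sublattice, on which all deep sites are equivalent, is therefore an optimal arrangement in that limit.

For $\epsilon\to0$ we also have

$$\eta_D=q+\frac1S\sum_{j\in D}\frac{m_j}{1+2m_j}.\tag{13}$$

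A term of this sum vanishes if $j$ has no shallow neighbor. Otherwise $m_j\ge1/4$, and the term lies between $1/6$ and $1/2$. The excess over $q$ is thus comparable to the length of the border between the two site types, and it is $O(S^{-1/2})$ for one square cluster. Both features were observed numerically in Ref. [6].

## V. Residence Time Bounds

### A. Results

We compare with an auxiliary model in which an atom landing on an occupied site reacts with the resident (the Eley–Rideal mechanism). Let $\tilde\eta$ be its efficiency, including these reactions, and put

$$\zeta^2=(1+2G_0)\,\overline{f/(f+a)}.$$

Apart from the factor $1+2G_0$, this is a smoothed fraction of frozen sites. For every landscape and all parameter values,

$$\tilde\eta-\zeta\sqrt{\tilde\eta}\ \le\ \eta\ \le\ \tilde\eta,\tag{14}$$

$$\boxed{\tfrac12\Pi\ \le\ \tilde\eta\ \le\ 2\Pi,}\tag{15}$$

$$\Psi(X)-\frac\kappa2\ \le\ \tilde\eta\ \le\ \frac{X}{1+X}\Big(1+\frac\kappa2\Big).\tag{16}$$

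When $\zeta$ is small, the reaction is therefore efficient if and only if an appreciable fraction of lone atoms stays longer than $1/(2f\mathcal N)$. This criterion assumes nothing about the tails or the spatial correlations of the energies.

### B. Correlations

In the auxiliary model write $\rho_x=\langle n_x\rangle$, $\rho_{xy}=\langle n_xn_y\rangle$, and so on. By convention these moments vanish if an index is repeated. We need

$$\rho_x\le\tfrac12,\qquad \rho_{xy}\le\rho_x\rho_y,\qquad \rho_{zxy}\le\rho_{zx}\rho_y.\tag{17}$$

The argument adapts two known ideas: the thinning relation between coalescing and annihilating walks [13], and the negative correlations of coalescing walks [13–15].

Construct the dynamics from independent Poisson clocks. A hop clock empties a site and adds its content, modulo two, to a neighbor. A desorption clock empties a site. A source clock of rate $2f$ tosses a fair coin and flips $n_x$ on heads. Each ring of a source clock starts a path, which follows the hop clocks until it meets a desorption ring.

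Then $n_x$ is the parity of the number of heads among the paths now at $x$. Given the clocks, the sites reached by some path carry independent fair bits, and all other sites are empty. Hence

$$\Big\langle\prod_{x\in A}n_x\Big\rangle=2^{-|A|}\,\mathbb P(\text{every site of }A\text{ is reached}).$$

Reimer's inequality [17] states that, on a finite product probability space, the probability that two events are certified by disjoint sets of coordinates is at most the product of their probabilities. To apply it, divide a finite time window into short steps. In each step let every site independently draw one instruction: idle, hop in a given direction, desorb, or source.

A path is certified by the instructions in the space-time cells it visits. Paths that share a cell stay together, so paths to different sites use disjoint cells. For disjoint sets $A$ and $B$, the probability of reaching all of $A\cup B$ is thus at most the product of those for $A$ and for $B$. Letting the step shrink and the window grow proves Eq. (17).

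### C. Moment equations

Introduce

$$v_x=\frac{W_x\rho_x}{f},\qquad V(x,y)=\frac{W_xW_y\rho_{xy}}{f^2},\qquad s_x=2\rho_x+\frac1{2f}\sum_{z\sim x}a_z\rho_{zx},$$

where $z\sim x$ runs over the neighbors of $x$. Stationarity of $\rho_x$ reads

$$0=f(1-2\rho_x)-(1+\epsilon)a_x\rho_x+\tfrac14\sum_{z\sim x}a_z(\rho_z-2\rho_{zx}).$$

Equivalently,

$$Hv=1-s,\qquad 1-v=Ks,\qquad \tilde\eta=\bar s=1-\bar v.\tag{18}$$

In particular $0\le v\le1$. With $V_y=\frac14\sum_{z\sim y}V(z,y)$, the definition of $s$ becomes

$$s_y=XG_0w_y(\epsilon v_y+V_y).\tag{19}$$

For $x\ne y$, stationarity of $\rho_{xy}$ reads $B_{xy}+B_{yx}=0$, where

$$B_{xy}=f(\rho_y-2\rho_{xy})-(1+\epsilon)a_x\rho_{xy}+\tfrac14\sum_{z\sim x}a_z(\rho_{zy}-2\rho_{zxy}).$$

Let $H_x$ act on the first argument of $V$ and $H_y$ on the second. The pair equation is then

$$w_y\,[H_xV-v_y+c_{xy}]+w_x\,[H_yV-v_x+c_{yx}]=0,\tag{20}$$

with

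$$c_{xy}=\frac{W_y}{f}\Big(2\rho_{xy}+\frac1{2f}\sum_{z\sim x}a_z\rho_{zxy}\Big).$$

Equation (17) gives $0\le c_{xy}\le s_xv_y$. We draw two consequences from Eq. (20).

First, multiply it by $K(x-y)$ and sum over $x\ne y$. The two brackets contribute equally. Since $KH=1$, $V(y,y)=0$ and $(H_xV)(y,y)=-V_y/\epsilon$, we have

$$\sum_{x\ne y}K(x-y)H_xV=G_0V_y,\qquad \sum_{x\ne y}K(x-y)=1-\epsilon G_0$$

at fixed $y$. Using Eq. (19), we obtain the exact sum rule

$$\tilde\eta=\frac XS\sum_yw_y\Big[v_y-\sum_{x\ne y}K(x-y)c_{xy}\Big].$$

The inner sum lies between zero and $v_y(Ks)_y=v_y(1-v_y)$. Therefore

$$X\,\overline{wv^2}\le\tilde\eta\le X\,\overline{wv}.\tag{21}$$

Second, drop $c\ge0$ in Eq. (20) and use $v\le1$. For $x\ne y$ this gives

$$(1+\epsilon)V\le\mathcal PV+\epsilon.\tag{22}$$

Here $\mathcal P$ moves the first argument to a random neighbor with probability $a_x/(a_x+a_y)$, and otherwise moves the second. Whichever argument moves, the separation $x-y$ takes a step of a simple random walk. Its law does not depend on the landscape.

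Iterating Eq. (22) up to the step $k_*$ at which the arguments meet yields

$$V(x,y)\le1-\mathbb E(1+\epsilon)^{-k_*}=1-\frac{K(x-y)}{K(0)}.$$

For neighbors the right-hand side equals $1/G_0-\epsilon$, by $HK=1$ at the origin. Equation (19) then gives the pointwise bound

$$s_y\le Xw_y.\tag{23}$$

### D. Derivation of the bounds

We begin with Eq. (15). Let $h_x$ be the probability that a lone atom starting at $x$ desorbs before an independent clock of rate $2f\mathcal N$ rings. Then $(H+Xw)h=1$ and $\Pi=1-\bar h$. Put $\sigma=Xwh$, and let $M$ be the positive definite operator $K+(Xw)^{-1}$. We have

$$M\sigma=1,\qquad \Pi=\bar\sigma=\overline{\sigma M\sigma}.$$

Equation (18) implies $\overline{sKs}\le\bar s$, and Eq. (23) implies $\overline{s^2/(Xw)}\le\bar s$. By the Cauchy–Schwarz inequality,

$$\tilde\eta^2=\big(\overline{sM\sigma}\big)^2\le\Pi\;\overline{sMs}\le2\Pi\tilde\eta.$$

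Conversely, using $1=Ks+v$, the Cauchy–Schwarz inequality and Eq. (21),

$$\Pi^2=\big(\overline{\sigma Ks}+\overline{\sigma v}\big)^2\le\overline{\sigma M\sigma}\,\big(\overline{sKs}+X\overline{wv^2}\big)\le2\Pi\tilde\eta.$$

These two inequalities are Eq. (15).

For Eq. (16), note that $\bar w=1$ and $\overline{vHv}\le\bar v$. Hence

$$|\overline{wv}-\bar v|=\big|\overline{(w-1)(v-\bar v)}\big|\le\kappa\big(\overline{vHv}-\bar v^2\big)^{1/2}\le\kappa/2.$$

Together with $\overline{wv^2}\ge(\overline{wv})^2$, Eq. (21) becomes

$$X(1-\tilde\eta-\kappa/2)_+^2\le\tilde\eta\le X(1-\tilde\eta+\kappa/2),$$

where the subscript denotes the positive part. This implies Eq. (16).

For Eq. (14), run the original and the auxiliary model with the same clocks, and mark the sites where they differ. Hops never increase the number of marks, and desorption erases a mark. After an impingement, a site is marked exactly when it was occupied in the auxiliary model.

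Stationarity of the number of marks shows that the site average of $1+W/f$ times the marking probability is at most $\bar\rho$. With Eq. (3) this gives

$$|(1-\eta)-(1-\tilde\eta+\bar\rho)|\le\bar\rho,\qquad\text{that is,}\qquad\tilde\eta-2\bar\rho\le\eta\le\tilde\eta.$$

The left inequality in Eq. (21) says that $4\,\overline{a\rho^2}/f\le2G_0\tilde\eta$. Also $4\overline{\rho^2}\le2\bar\rho\le\tilde\eta$. Therefore

$$(2\bar\rho)^2\le\overline{f/(f+a)}\;\;\overline{4\rho^2(1+a/f)}\le\zeta^2\tilde\eta,$$

which completes the derivation.

## VI. Random Landscapes

### A. Results

Let the $E_x$ be independent, with a common distribution whose support has upper end $E_*\le\infty$. We use the scaled temperature $\theta=T\Lambda$, so that $a_x/f=e^{\Lambda(1-E_x/\theta)}$. We let $S\to\infty$ and then $\Lambda\to\infty$, and convergence is in probability over the landscape. For orientation, $\Lambda\approx46$ in Ref. [6].

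On the infinite lattice, make the origin deep and every other site deep independently with probability $p$. Let $Z_k$ be a simple random walk from the origin, and define

$$m=\sum_{k\ge1}\mathbb P(Z_1,\dots,Z_k\notin D\mid D),\qquad \Phi(p)=1-p+p\,\mathbb E\frac{m}{1+2m}.\tag{24}$$

This $m$ is the capture number at $\epsilon=0$. Truncating the sum gives polynomials in $p$ that increase to $\Phi$.

For fixed $\theta>0$ with $\mathbb P(E=\theta)=0$ and $p=\mathbb P(E>\theta)>0$, we show that

$$\boxed{\eta\to\Phi(p).}\tag{25}$$

If instead $E_*<\infty$ and $\theta$ tends to a finite positive limit above $E_*$, then

$$\boxed{\eta-\Psi(X)\to0,\qquad X\simeq\frac{2\pi f\,\mathbb E(1/W)}{\epsilon\ln(8/\epsilon)}.}\tag{26}$$

In the second case $\ln X=\Lambda[(E_*+2\Delta)/\theta-1+o(1)]$. For a binary landscape with deep-site fraction $0<p<1$, the limiting curve is therefore as follows.

| Scaled temperature | Efficiency |
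|---|---|
| $\theta<E_1$ | $0$ |
| $E_1<\theta<E_2$ | $\Phi(p)$ |
| $E_2<\theta<E_2+2\Delta$ | $1$ |
| $\theta>E_2+2\Delta$ | $0$ |

The gap is bridged for every such $p$ and every energy difference, and Eq. (26) resolves the last step.

For a general distribution, Eq. (25) shows that the limit depends only on the fraction of sites with $a_x<f$. Reference [7] proposed two thresholds, $a_x=f$ and $W_x=f$. The first is the one that applies in this limit.

### B. The plateau

Apply Eq. (9) with $D=\{x:E_x>\theta\}$. At fixed $\epsilon$, the quantity $\tau_x$ is bounded and depends exponentially weakly on distant sites. As $S\to\infty$, the site averages therefore converge to disorder averages on the infinite lattice. Since $\tau$ depends on the energies only through $D$, the error bound tends to

$$2(1+\epsilon)\big[\mathbb E(f/a;\,E<\theta)\,\mathbb E(\tau_0^2\mid0\notin D)+\mathbb E(a/f;\,E>\theta)\big].$$

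The first term is absent if $p=1$. The two averages containing $f$ vanish as $\Lambda\to\infty$, by bounded convergence.

It remains to bound $\mathbb E\tau_0^2$. It is at most the second moment of the time needed to hit $D$,

$$\mathbb E\tau_0^2\le\sum_{k\ge0}(2k+1)\,\mathbb P(Z_0,\dots,Z_k\notin D).$$

By the Donsker–Varadhan theorem [18], this disorder-averaged survival probability is $\exp[-(C_p+o(1))\sqrt k]$, with $C_p>0$. The sum is thus finite and independent of $\epsilon$.

As $\epsilon\to0$ the capture numbers increase to $m$, and Eq. (11) gives $p\,\mathbb Em=q$. Monotone convergence now proves Eq. (25).

For $0<p<1$, $m$ is not constant, so Jensen's inequality is strict and $\Phi(p)<\eta_{\rm RE}$. We can quantify the difference for small $q$. Only shallow clusters that touch the origin affect $m$, and there are three leading cases:

- A single shallow neighbor has probability $4qp^6$ and gives $m=1/4$.
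- A shallow dimer has probability $12q^2+O(q^3)$. It has $\tau=4/3$ and gives $m=1/3$.
- Two separate shallow neighbors have probability $6q^2+O(q^3)$ and give $m=1/2$.

All other cases with $m>0$ have total probability $O(q^3)$, and $m/(1+2m)$ is bounded. For small $p$, on the other hand, $m\to\infty$ in probability, because the mean return time of the walk is infinite. Hence

$$\Phi=\tfrac53q-\tfrac{23}{30}q^2+O(q^3),\qquad \Phi=1-\tfrac12p+o(p).\tag{27}$$

Equation (1) has slope $2$ at $q=0$, which is too large by 20%. The ratio $(\Phi-q)/(pq)$ tends to $1/2$ as $p\to0$ and to $2/3$ as $p\to1$. The KMC data of Ref. [6] were fitted over all $p$ by the constant $0.595\pm0.008$, which lies between these exact limits.

### C. The high-temperature edge

Equations (14) and (16) already give $\eta\ge\Psi(X)-\kappa/2-\zeta$. We need a matching upper bound.

Let $\gamma_N$ be the probability that a simple random walk on the infinite lattice, started next to the origin, avoids it for $N$ steps. The corresponding probability on the torus is no larger. We claim that for every landscape, and every $N\ge1$ with $\beta=(N+1)\epsilon\le1$,

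$$\tilde\eta\le\Psi(XG_0\gamma_N)+\kappa+(8XG_0w_{\max})^{1/2}\beta^{1/4}.\tag{28}$$

Start two walkers at $y$ and at a random neighbor of $y$. Iterate Eq. (22) for $N$ steps, stopping if they meet. At their final positions $x_N,y_N$ use

$$V(x_N,y_N)\le v(x_N)v(y_N)\le v_y^2+|v(x_N)-v_y|+|v(y_N)-v_y|.$$

Each walker moves along a simple random walk path $Z$ from $y$, with at most $N+1$ steps. Consequently

$$\epsilon v_y+V_y\le\gamma_Nv_y^2+2d_y+\beta,\qquad d_y=\mathbb E\max_{k\le N+1}|v(Z_k)-v_y|.\tag{29}$$

If $y$ is uniform, the walk $Z$ is stationary. Split $v(Z_k)-v(Z_0)$ into a drift and a martingale. By Eq. (18), the drift per step is $(P-1)v=\epsilon[s-(1-v)]$, whose mean absolute value is at most $2\epsilon$. The mean square increment is

$$2\,\overline{v(1-P)v}\le2\epsilon\,\overline{v(1-v)}\le\epsilon/2.$$

Doob's maximal inequality then gives $\bar d\le2\beta+\sqrt{2\beta}$. Inserting Eq. (29) in Eq. (19), with $X'=XG_0\gamma_N$, we obtain

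$$s_y\le X'w_yv_y^2+e_y,\qquad e_y\ge0,\qquad \bar e\le8XG_0w_{\max}\sqrt\beta.$$

Now put $v_*=1-\Psi(X')$, so that $X'v_*^2=1-v_*$. Let $\phi=(v_*-v)_+$ and $Q^2=\overline{\phi H\phi}$. The off-diagonal entries of $H$ are nonpositive, and $v<v_*$ wherever $\phi>0$. Hence

$$Q^2\le\overline{\phi H(v_*-v)}=\overline{\phi\,[s-(1-v_*)]}\le(1-v_*)\,\overline{\phi(w-1)}+\bar e\le\kappa Q+\bar e.$$

It follows that $\bar\phi\le Q\le\kappa+\sqrt{\bar e}$. Since $\tilde\eta=1-\bar v\le\Psi(X')+\bar\phi$, this proves Eq. (28).

Finally we take the limits. After $S\to\infty$, independence of the energies gives

$$\kappa^2=\epsilon G_0\operatorname{Var}w\le\epsilon G_0w_{\max}.$$

For each $\delta>0$ we have $w_{\max}\le e^{\delta/T}/\mathbb P(E>E_*-\delta)$. Thus $w_{\max}$ grows more slowly than any power of $1/\epsilon$, and $\kappa\to0$. Moreover,

$$\zeta^2\le(1+2G_0)\,e^{-\Lambda(1-E_*/\theta)}\to0.$$

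The lower bound is therefore $\Psi(X)-o(1)$. This settles any subsequence with $X\to\infty$, because $\eta\le1$.

If $X$ stays bounded, choose $N=\lfloor\epsilon^{b-1}\rfloor$ with $0<b<1$. The last term in Eq. (28) then vanishes. The classical result $\gamma_N\simeq\pi/\ln N$ [19], together with Eq. (5), gives $G_0\gamma_N\to1/(1-b)$. Letting $b\to0$ proves Eq. (26).

The logarithm in Eq. (26) is the back-diffusion factor found for two walkers on a homogeneous lattice [3,4]. Here it is established for the disordered many-particle system, across the entire edge. Since $\Psi(2)=1/2$, the midpoint of the edge in the binary case is asymptotically located by

$$T=\frac{E_2+2\Delta}{\Lambda+\ln(G_0/p)},\tag{30}$$

with $G_0$ evaluated at that temperature.

## VII. Conclusions

We have derived the efficiency of pair reactions on a disordered lattice from its stochastic dynamics. On the plateau it is a sum over the capture numbers of the frozen sites. The rate equation result is the maximum of this sum, and random landscapes fall strictly below it. When few sites are frozen, one Laplace transform of the single-atom residence time fixes the efficiency within a factor of two, up to the rejection term in Eq. (14). For independent energies and small flux, the efficiency is given by the two distribution-independent functions $\Phi$ and $\Psi$.

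The derivations use a site-independent ratio $W_x/a_x$, as did Refs. [6,7]. We have not determined the shape of the steps at temperatures where a finite fraction of the sites has $a_x\approx f$. Equation (26) has logarithmically slow corrections, and Eq. (25) is not uniform as the frozen fraction tends to zero. At given finite parameters, as in applications to interstellar grains, Eqs. (9) and (14)–(16) should be used, since they hold without any limit.
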